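\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage[margin=1.1in]{geometry}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{mainthm}{Theorem}
\newtheorem{maincor}[mainthm]{Corollary}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\xx}{\mathcal{X}}
\newcommand{\fl}{\mathcal{F}l}
\newcommand{\co}{\mathcal{O}}
\newcommand{\cn}{\mathcal{N}}
\newcommand{\ce}{\mathcal{E}}
\newcommand{\cl}{\mathcal{L}}
\newcommand{\lev}{\mathscr{L}}
\newcommand{\bp}{\mathbf{P}}
\newcommand{\bz}{\mathbf{Z}}
\newcommand{\bq}{\mathbf{Q}}
\newcommand{\br}{\mathbf{R}}
\newcommand{\bc}{\mathbf{C}}
\newcommand{\ql}{\mathbf{Q}_{\ell}}
\newcommand{\gm}{\mathbb{G}_{m}}
\newcommand{\ka}{\mathfrak{a}}
\newcommand{\kf}{\mathfrak{f}}
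\newcommand{\kg}{\mathfrak{g}}
\newcommand{\km}{\mathfrak{m}}
\newcommand{\kn}{\mathfrak{n}}
\newcommand{\kp}{\mathfrak{p}}
\newcommand{\ve}{\varepsilon}
\newcommand{\gl}{\mathrm{GL}}
\newcommand{\fin}{\mathrm{fin}}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\val}{val}
\DeclareMathOperator{\Lie}{Lie}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\dfc}{def}

\title{\bf A Levi decomposition of the homology of affine Springer fibers}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We prove that the equivariant homology of an affine Springer fiber, as a module over the lattice of translations, is canonically a direct sum of terms indexed by Levi subgroups. The main term consists of the vectors that are finite under the lattice, and it is the homology of a projective variety. This holds for every reductive group, parahoric subgroup and regular semisimple element, under a mild condition on the characteristic which is empty for $\gl_d$, and with no purity hypothesis. For the ordinary homology we obtain a canonical filtration by Levi terms, and we show that an equivariant direct sum decomposition does not exist, already for $\gl_3$. These results strengthen and extend a decomposition stated by Z.~Chen for $\gl_d$. The main new ingredient is a quadratic equation for the normal cones of the torus fixed loci.
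\end{abstract}

\tableofcontents

\section{Introduction}

Let $k$ be an algebraically closed field of characteristic $p\ge 0$, and put $F=k(\!(\ve)\!)$, $\co=k[\![\ve]\!]$. Let $G$ be a connected reductive group over $k$, with Lie algebra $\kg$ and maximal torus $T$. If $p>0$, we assume that $p$ is good for $G$ and prime to the order of $\pi_1(G_{\rm der})$. For $\gl_d$ this is no restriction. Let $\bp\supset T(\co)$ be a parahoric subgroup and $\fl$ the neutral component of $G(F)/\bp$. A point $x=g\bp$ defines the lattice $L_x=\Ad(g)\Lie\bp$. For a regular semisimple $\gamma\in\Lie\bp$, we study the \emph{affine Springer fiber}
$$
\xx=\{x\in\fl\mid \gamma\in L_x\},
$$
with its reduced structure.

Let $T_\gamma$ be the maximal torus centralizing $\gamma$. After a conjugation, its maximal split subtorus is the connected center of a Levi subgroup $M_0\supset T$. Let $\lev$ be the finite set of Levi subgroups containing $M_0$. For $M\in\lev$, let $A_M$ be the torus $Z(M)/Z(G)$ and $\ka_M=X_*(A_M)\otimes\bq$. Let $\Lambda^M$ be the group of the elements $\ve^\lambda$, where $\lambda$ is a cocharacter of $Z(M_0)$ in the coroot lattice of $M$. The torus $S=A_{M_0}$ and the lattice $\Lambda=\Lambda^G$ act on $\xx$, and the actions commute. We write $S^M\subset S$ for the subtorus generated by the cocharacters occurring in $\Lambda^M$. The fixed locus $\xx^M$ of $A_M$ in $\xx$ is a disjoint union of affine Springer fibers for $M$.

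For $G=\gl_d$ and $\bp=G(\co)$, in zero or large characteristic, Chen \cite{chen} has studied $H_*(\xx)$ by means of the finite abelian coverings of a compactified Jacobian and the support theorem of Ng\^o \cite{ngo}. His Theorem~2 writes the vector space $H_*(\xx)$ as a main term plus infinitely many shifted copies of the main terms of the proper Levi subgroups. The main term is described as the space of $\Lambda$-invariants, and also as the image of a map between local cohomology groups of two intersection complexes. From this he derives a criterion for the purity of $H_*(\xx)$.\footnote{The deduction in \cite{chen} uses the formula $H_*(\xx,\bz_\ell)=\varprojlim H_*(n\Lambda\backslash\xx,\bz_\ell)$, which needs a completion on the left. For the infinite chain of projective lines, the two sides in degree $2$ are the group ring of $\bz$ and a profinite completion of it. We use no result of \cite{chen}.}

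A decomposition of vector spaces says little in a degree where a Levi term occurs, since both sides then have countable dimension. What one wants is a decomposition of \emph{$\Lambda$-modules}. We show that there is one, in the generality above, for the $S$-equivariant homology.

For a nonzero weight $\alpha$ of $A_M$ in $\kg$, put $m_\alpha=\val\det(\ad\gamma\,|\,\kg_\alpha(F))$, so that $m_{-\alpha}=m_\alpha$. Taking one $\alpha$ from each opposite pair, set
$$
r_M=\sum m_\alpha,\qquad e_M=\prod \alpha^{m_\alpha}\in\Sym^{r_M}\ka_M^*.
$$
Let $e_M^\vee\in\Sym^{r_M}\ka_M$ correspond to $e_M$ under a Weyl invariant inner product. Since $A_M$ acts trivially on $\xx^M$, we have $H^S_*(\xx^M)=H_*^{S^M}(\xx^M)\otimes\Sym\ka_M$, with $\ka_M$ in degree $2$. A vector is \emph{finite} under a group if its translates span a finite dimensional space. On a homology group of $\xx^M$, the superscript ``fin'' denotes the $\Lambda^M$-finite vectors. Put
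$$
D^M=H_*^{S^M}(\xx^M)^{\fin}.
$$

\begin{mainthm}[Theorem \ref{decomposition}]\label{main1}
The inclusions $\xx^M\subset\xx$ induce an isomorphism of graded $\Lambda$-modules
$$
\bigoplus_{M\in\lev} D^M\otimes e_M^\vee\Sym\ka_M\ \xrightarrow{\ \sim\ }\ H_*^S(\xx,\ql).
$$
For every stability parameter $\xi$ off the walls, the stable locus $\xx^\xi\subset\xx$ has a projective quotient by $S$, and its inclusion induces an isomorphism $H_*(\xx^\xi/S)\cong D^G$.
\end{mainthm}

The second assertion applies to the Levi subgroups too, so all terms are expressed through the homology of projective varieties. The term of $M$ lies in degrees $\ge 2r_M$, and in each degree it is induced from a finite dimensional representation of $\Lambda^M$. In particular $H_i^S(\xx)$ is a direct sum of Cohen--Macaulay modules over $R=\ql[\Lambda]$. Moreover $H_*(\xx^\xi/S)$ is canonically independent of $\xi$ and carries an action of $\Lambda$, although $\Lambda$ does not preserve $\xx^\xi$.

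We next return to ordinary homology. For a finitely generated $R$-module $N$, let $F_jN$ be its largest submodule with support of dimension $\le j$.

\begin{mainthm}[Theorem \ref{ordinary} and Proposition \ref{nonsplit}]\label{main2}
Let $\bp$ be hyperspecial or an Iwahori subgroup. There are $R$-linear Gysin maps $\tau_M:H_i(\xx)\to H_{i-2r_M}(\xx^M)$ which induce injections
$$
F_jH_i(\xx)/F_{j-1}H_i(\xx)\ \hookrightarrow\bigoplus_{\dim A_M=j}H_{i-2r_M}(\xx^M)^{\fin},
$$
whose cokernels have support of dimension $<j$. Consequently, as vector spaces,
\begin{equation}\label{vs}
H_i(\xx)\cong\bigoplus_{M\in\lev}H_{i-2r_M}(\xx^M)^{\fin}.
\end{equation}
For $G=\gl_3$ there is a $\gamma$ for which no isomorphism \eqref{vs} is $\Lambda$-linear.
\end{mainthm}

Formula \eqref{vs} is the decomposition of \cite{chen} for all reductive groups, with finite vectors in place of invariant ones. The last assertion shows that Theorem \ref{main1} needs equivariant homology.

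Suppose that $k=\bc$, or that the data come from a finite field. Define the \emph{defect} of a graded space $H_*$ with weights as $\dfc H_*=\sup\{i+w\mid \mathrm{Gr}^W_wH_i\ne0\}$. The homology of an ind-projective variety is pure exactly when its defect is $\le0$.

\begin{maincor}[\S\ref{weights}]\label{main3}
We have $\dfc H_*(\xx)=\max_{M\in\lev}\dfc D^M$. In particular, $H_*(\xx)$ is pure if and only if the stable quotients attached to all $M\in\lev$ have pure homology.
\end{maincor}

For $\gl_d$ the main term is computed by intersection complexes, and no image has to be taken. Let $k=\bc$, $\bp=G(\co)$, and let $\gamma$ be topologically nilpotent. Let $(\mathcal B,0)$ be the base of a miniversal deformation of the plane curve singularity $\co[\gamma]$, and $j$ the inclusion of the complement of the discriminant. As in \cite{chen}, let $\ce/\ce^\perp$ be the local system of vanishing cycles modulo the radical of the intersection form.

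\begin{maincor}[\S\ref{gld}]\label{main4}
In this case $D^G_i$ is dual to $\bigoplus_{i'}\mathcal H^{i-i'}\big(j_{!*}\bigwedge^{i'}(\ce/\ce^\perp)\big)_0$.
\end{maincor}

The proof of Theorem \ref{main1} is local. It starts from the $\xi$-stability of Chaudouard and Laumon \cite{cl}, which Chen \cite{chenxi,chenweighted} carried over to the affine Springer fibers together with the Harder--Narasimhan stratification. The argument of Atiyah--Bott and Kirwan \cite{ab,kirwan} shows that this stratification is equivariantly perfect, once smoothness is replaced by Braden's theorem \cite{braden}. This gives a decomposition of vector spaces depending on $\xi$. The difficulty is that $\Lambda$ moves $\xi$. To cross the walls, we prove that the normal cone of $\xx^M$ in $\xx$ is isotropic in a quadratic bundle of rank $2r_M$. This produces a class of degree $2r_M$ supported on $\xx^M$. It is a form of the square root Euler class of Edidin and Graham \cite{eg}, localized in the manner of Oh and Thomas \cite{ot}.

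We mention some related work. For $\gamma$ split and $H_*(\xx)$ pure, Goresky, Kottwitz and MacPherson \cite{gkm} gave generators and relations for $H_*^S(\xx)$, and maps to the homology for endoscopic groups which become bijective after localization. Our $\tau_M$ extends their map for a Levi subgroup. A different reduction of purity to projective varieties is given in \cite{chenfund}. Yun \cite{yun} has recently put a perverse filtration on the pure part of the invariants in cohomology. For fine compactified Jacobians, the independence of the cohomology from the polarization follows from the support theorem of Migliorini, Shende and Viviani \cite{msv}, which we use for Corollary \ref{main4}. Finally, Theorem \ref{main1} has the shape of the cohomological integrality theorems \cite{dm,bdikp}. Those concern stacks with a good moduli space, which $[\xx/S]$ in general lacks.

We do not decide whether, for $\gl_d$, every finite vector of $H_*(\xx)$ is invariant, and we make no claim about the purity hypothesis itself.

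\subsection*{Notations, conventions and useful facts}

\paragraph{(1)} Coefficients are in $\ql$, $\ell\ne p$. When $k=\bc$ one may use $\bq$. Tate twists are omitted except in \eqref{gysin}. The homology of a scheme of finite type is the dual of its cohomology, and in general we take the direct limit over subschemes of finite type. Equivariant groups are defined by finite dimensional approximations to the Borel construction, and they do not change under isogenies of the torus. The intermediate extension $j_{!*}$ of a local system is normalized to restrict to it in degree $0$.

\paragraph{(2)} We fix a Weyl invariant rational inner product, and use it to identify $\ka=X_*(S)\otimes\br$ with its dual. The orthogonal complement of $\ka_M$ is $\ka^M=X_*(S^M)\otimes\br$, so $S^M\times A_M\to S$ is an isogeny. The cap product of $H^*(BA_M)=\Sym\ka_M^*$ on $H_*(BA_M)=\Sym\ka_M$ is the action by differential operators.

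\paragraph{(3)} If $S''\subset S'$ is the kernel of a primitive character $y$ of a torus $S'$, there is a Gysin sequence
\begin{equation}\label{gysin}
\cdots\to H^{S'}_{i-1}(1)\to H_i^{S''}\to H_i^{S'}\xrightarrow{\,y\,\cap\,}H^{S'}_{i-2}(1)\to\cdots.
\end{equation}

\paragraph{(4)} We use Braden's theorem \cite{braden} in the following form; see \cite{richarz} for schemes that are not normal. Let $\gm$ act on a separated scheme $V$ of finite type which is covered by invariant affine open sets. Let $Z$ be open and closed in the fixed locus. Suppose that its attractor $Y$ is a closed subscheme of $V$, that its repeller $\bar Y$ is a locally closed one, and that $Y\cap\bar Y=Z$. Then restriction is an isomorphism
\begin{equation}\label{braden}
H^*_Y(V)\xrightarrow{\ \sim\ }H^*_Z(\bar Y).
\end{equation}
By the Borel construction, the same holds equivariantly for a commuting action of $S$.

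\section{The affine Springer fibers and their polytopes}

\subsection{The work of Kazhdan and Lusztig}

Let $M\in\lev$. A subtorus of $S$ with centralizer $M$ has the same fixed points in $\fl$ as $A_M$. Each connected component of this fixed locus contains a $T$-fixed point and is the neutral component of a partial affine flag variety of $M$. Its intersection with $\xx$ is an affine Springer fiber for $(M,\gamma)$, which we call a \emph{piece} of $\xx^M$. For a piece, the roles of $S$ and $\Lambda$ are played by $S^M$, up to isogeny, and by $\Lambda^M$. The hypothesis on $p$ passes to $M$, and so does the property that the parahoric is hyperspecial, or Iwahori. We may therefore argue by induction on the semisimple rank.

Let $P=MN$ be a parabolic subgroup and $\bar P=M\bar N$ its opposite. The retraction $f_P:\xx\to\xx^M$ sends $x$ to $\lim_{t\to0}\lambda(t)x$, for any cocharacter $\lambda$ of $A_M$ in the open chamber of $P$. For $z\in\xx^M$ the lattice $L_z$ is the sum of its weight spaces under $A_M$. The spaces
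$$
\cn_{P,z}=\ker\big(\ad\gamma\ \text{ on }\ \kn(F)/(L_z\cap\kn(F))\big)\ \cong\ \operatorname{coker}\big(\ad\gamma\ \text{ on }\ L_z\cap\kn(F)\big)
$$
form an $S$-equivariant vector bundle $\cn_P$ of rank $r_M$ on $\xx^M$. A weight $\alpha$ of $A_M$ in $\kn$ occurs in it with multiplicity $m_\alpha$. Let $c_P$ be the top equivariant Chern class of $\cn_P$.

The next two lemmas go back to \cite{kl}. We recall the proofs, to make clear that they need no assumption on the ramification of $\gamma$.

\begin{lem}\label{fibration}
Over each piece of $\xx^M$, the map $f_P$ is a tower of torsors under vector bundles. It is smooth of relative dimension $r_M$, and the normal bundle of its section has top Chern class $c_P$.
\end{lem}

\begin{proof}
Grade $\kn=\bigoplus_{j>0}\kn_j$ by $\lambda$, and consider the analogues of $\xx$ for the groups $P/N_{>j}$. The lifts of a point from level $j-1$ to level $j$ are the solutions of an equation $\ad\gamma(u)=v$ in $\kn_j(F)/(L_z\cap\kn_j(F))$. As $\ad\gamma$ is surjective on this space, they form a torsor under the part of weight $j$ of $\cn_P$.
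\end{proof}

\begin{lem}\label{cocompact}
The $\Lambda$-translates of some closed subset of finite type cover $\xx$.
\end{lem}

\begin{proof}
The maps from the Iwahori version of $\xx$ to the other versions are proper and surjective, so we may take $\bp=G(\co)$. Let $F'/F$ be a finite Galois extension splitting $T_\gamma$, and regard the points of $\xx$ as vertices of the reduced building of $G(F')$. By Lemma \ref{fibration}, applied over $F'$ to a Borel subgroup, they lie at bounded distance from the apartment of $T_\gamma$. They are fixed by the Galois group, hence so are their nearest points in the apartment. The lattice $\Lambda$ acts cocompactly on the fixed part of the apartment.
\end{proof}

\subsection{The $\xi$-stability}\label{stability}

We recall the stability of \cite{cl,chenxi,chenweighted} in the language of weight polytopes. Fix an $S$-linearized very ample line bundle $\cl$ on $\fl$. For $x\in\xx$, let $E(x)\subset\ka$ be the convex hull of the weights of the nonzero homogeneous coordinates of $x$. We have the following properties.
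\begin{enumerate}
\item[(a)] $E$ takes finitely many values on a subset of finite type, and $E(x')\supset E(x)$ for $x'$ near $x$.
\item[(b)] If $\beta\in\ka_M\otimes\br$ lies in the open chamber of $P$, then the face of $E(x)$ on which $\beta$ is minimal is $E(f_P(x))$.
\item[(c)] $E(\ve^\lambda x)=E(x)+\iota(\lambda)$ for a linear automorphism $\iota$ of $\ka$ which preserves every $\ka^M$.
\end{enumerate}
The first two are clear. The third is the formula for the action of a translation on weights of positive level \cite[Ch.~XIII]{kumar}.

A \emph{flat of type $M$} is an affine subspace $E(z)+\ka^M$ with $z\in\xx^M$. It is parallel to $\ka^M$. The flats form a locally finite family, since the weights lie in a lattice. For a flat $\kf$ of type $M$, the set $\xx^\kf=\{z\mid E(z)\subset\kf\}$ is a union of pieces of $\xx^M$. The largest subtorus fixing a point is some $A_M$, so by (b) every face of every $E(x)$ spans a flat. The flats of codimension one are the \emph{walls}, and a proper flat is the intersection of the walls containing it. The connected components of the complement of the walls are the \emph{alcoves}.

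For $\xi\in\ka$ and $t\ge0$, put
$$
U_t=\{x\in\xx\mid \operatorname{dist}(\xi,E(x))\le t\},\qquad \xx^\xi=U_0=\{x\mid\xi\in E(x)\}.
$$
By (a), (c) and Lemma \ref{cocompact}, the $U_t$ are open and of finite type, and they exhaust $\xx$. If $\xi$ is off the walls, $\xx^\xi$ depends only on its alcove, and $\xi$ is an interior point of $E(x)$ for all $x\in\xx^\xi$. Taking $\xi$ rational, we see from Mumford's criterion that $\xx^\xi$ is both the stable and the semistable locus of its closure. So $\xx^\xi/S$ is projective and $H^S_*(\xx^\xi)=H_*(\xx^\xi/S)$.

Let $\xi_\kf$ be the orthogonal projection of $\xi$ to a flat $\kf$ of type $M$. Call $\xi$ \emph{general} if, for all $\kf$, the point $\xi_\kf$ lies on no flat of smaller dimension, the vector $\xi_\kf-\xi$ lies in the open chamber of a parabolic subgroup $P_\kf$ with Levi factor $M$, and the lengths $t_\kf=|\xi_\kf-\xi|$ are pairwise distinct. This holds outside a countable union of proper algebraic subsets. Put
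$$
Z_\kf=\{z\in\xx^\kf\mid \xi_\kf\in E(z)\}.
$$
On each piece of $\xx^\kf$ this is the stable locus for a parameter off the walls of that piece.

\begin{lem}\label{hn}
For $\xi$ general, the function $\operatorname{dist}(\xi,E(x))$ takes only the values $t_\kf$, and it equals $t_\kf$ exactly on $f_{P_\kf}^{-1}(Z_\kf)$.
\end{lem}

\begin{proof}
The point of $E(x)$ nearest to $\xi$ lies in the relative interior of a face. If $\kf$ is the span of that face, the point is $\xi_\kf$. Now for any flat $\kf$, the point $\xi_\kf$ is the nearest point of $E(x)$ if and only if it lies on the face where $\xi_\kf-\xi$ is minimal. By (b) this says $\xi_\kf\in E(f_{P_\kf}(x))$, that is, $f_{P_\kf}(x)\in Z_\kf$.
\end{proof}

\section{The Harder--Narasimhan filtration of the equivariant homology}

Let $Z\subset\xx^M$ be an $S$-stable open subset of finite type. We say that a graded subspace $K\subset H_*^S(Z)$ is \emph{adapted} to a homogeneous class $c\in H_S^*(Z)$ if $c\,\cap:K\to H^S_*(Z)$ is bijective. Put
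$$
K(Z)=H_*^{S^M}(Z)\otimes e_M^\vee\Sym\ka_M .
$$

\begin{lem}\label{fischer}
If the K\"unneth component of $c\in H_S^{2r_M}(Z)$ in $H^0_{S^M}(Z)\otimes\Sym^{r_M}\ka_M^*$ is $\pm 1\otimes e_M$, then $K(Z)$ is adapted to $c$. This applies to $c=c_P$ for every $P$ with Levi factor $M$.
\end{lem}

\begin{proof}
The other components of $c$ strictly lower the degree in the factor $H_*^{S^M}(Z)$. It is therefore enough to show that $u\mapsto e_M\cap(e_M^\vee u)$ is bijective on each $\Sym^n\ka_M$. We use Fischer's classical argument. The inner product of $\ka_M$ extends to a positive definite form on $\Sym\ka_M$ for which differentiation by $e_M$ is adjoint to multiplication by $e_M^\vee$. This multiplication is injective, so the composite is positive definite.
\end{proof}

\begin{lem}\label{thom}
Let $\kf$ be a flat of type $M$, let $Z\subset\xx^\kf$ be open and $S$-stable, and let $P$ have Levi factor $M$. Let $U\subset\xx$ be an $S$-stable open subset of finite type which contains $Y=f_P^{-1}(Z)$ as a closed subset. If $K\subset H_*^S(Z)$ is adapted to $c_{\bar P}$, then the inclusions induce an isomorphism
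$$
H_*^S(U-Y)\oplus K\xrightarrow{\ \sim\ }H_*^S(U).
$$
\end{lem}

\begin{proof}
Let $\gm$ act through a cocharacter in the chamber of $P$. Then $Z$ is open and closed in the fixed locus of $U$, with attractor $Y$. Its repeller is all of $\bar Y=f_{\bar P}^{-1}(Z)$, because $U$ is open and invariant. Since $\cl$ has constant $\gm$-weight on $Z$, both are locally closed subschemes and $Y\cap\bar Y=Z$. By \eqref{braden} and Lemma \ref{fibration},
$$
H^S_*(U,U-Y)\cong H_*^S(\bar Y,\bar Y-Z)\cong H^S_{*-2r_M}(Z).
$$
Under this identification the composite $H_*^S(Z)\to H_*^S(U)\to H_*^S(U,U-Y)$ is the cap product with $c_{\bar P}$. It is bijective on $K$, which thus splits the long exact sequence of the pair.
\end{proof}

\begin{prop}\label{perfect}
Let $\xi$ be general. For each flat $\kf$, let $K_\kf\subset H_*^S(Z_\kf)$ be adapted to $c_{\bar P_\kf}$; for example, $K_\kf=K(Z_\kf)$. Then $\bigoplus_\kf K_\kf\to H_*^S(\xx)$ is an isomorphism.
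\end{prop}

\begin{proof}
The numbers $t_\kf$ can be arranged in an increasing sequence. By Lemmas \ref{hn} and \ref{thom} and induction, $\bigoplus_{t_\kf\le t}K_\kf\cong H_*^S(U_t)$. Pass to the direct limit.
\end{proof}

\section{The normal cones of the fixed loci}

In \S\ref{quadric} and \S\ref{gysinmap} we assume that $\bp$ is hyperspecial or Iwahori. For $a\in F$, let $\rho(a)$ be the coefficient of $\ve^{-1}$ in the first case, and that of $\ve^0$ in the second. We fix $M\in\lev$ and $P=MN$.

\subsection{A quadratic equation}\label{quadric}

Let $\alpha$ be a root of $T$ in $\kn$. Take a Borel subgroup between $T$ and $P$. Some simple coroot outside $M$ occurs in $\alpha^\vee$, with a coefficient prime to $p$ because $p$ is good. A multiple prime to $p$ of the corresponding fundamental weight extends to a character of $M$, by the hypothesis on $\pi_1(G_{\rm der})$. As $k$ is infinite, we can thus choose $\chi\in X^*(M)\otimes k$ with $\langle\chi,\alpha^\vee\rangle\neq0$ for all such $\alpha$. We view $\chi$ as an $M$-invariant linear form on $\kg$ which vanishes on all root spaces.

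\begin{lem}
The formula $q(u,\bar u)=\rho\,\chi([\bar u,[u,\gamma]])$ defines a perfect pairing between $\cn_P$ and $\cn_{\bar P}$. It is invariant under $S$ and $\Lambda$.
\end{lem}

\begin{proof}
The pairing $b(u,\bar u)=\rho\,\chi([\bar u,u])$ of $\kn(F)$ with $\bar\kn(F)$ is $M(F)$-invariant, and $\ad\gamma$ is skew for it. We claim that $L=L_z\cap\kn(F)$ and $\bar L=L_z\cap\bar\kn(F)$ are the annihilators of each other, for every $A_M$-fixed $z$. By invariance we may suppose that $z$ is fixed by $T$. The root spaces of $L_z$ are then $\ve^{n_\alpha}\kg_\alpha(\co)$, where $n_\alpha+n_{-\alpha}$ is $0$ in the hyperspecial case and $1$ in the Iwahori case. The claim follows from the choice of $\chi$ and $\rho$.

Now $\ad\gamma$ identifies $\cn_{P,z}$ with $L/[\gamma,L]$, and $b$ identifies the dual of this space with $(\ad\gamma)^{-1}\bar L/\bar L=\cn_{\bar P,z}$.
\end{proof}

Let $U\subset\xx$ be an $S$-stable open subset of finite type, and $Z=U\cap\xx^M$. Let $I\subset\co_U$ be the ideal of the scheme-theoretic fixed locus of $A_M$. It is locally generated by the eigenfunctions of nonzero weight. Let $C$ be the normal cone $\Spec\bigoplus_n I^n/I^{n+1}$, with its reduced structure.

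Differentiation identifies $(I/I^2)|_Z$ with the part of nonzero weight of $\Omega_U|_Z$. The tangent space of $U$ at $z$ lies in the kernel of $\ad\gamma$ on $\kg(F)/L_z$. We obtain an $S$-equivariant closed embedding of cones over $Z$,
$$
C\hookrightarrow\cn_P\oplus\cn_{\bar P}.
$$

\begin{prop}\label{isotropic}
The quadratic form $q$ vanishes on $C$.
\end{prop}

\begin{proof}
We check this on the fiber over $z\in Z$. Only the action of $A_M$ is involved, so after translating by $M(F)$, and conjugating $\gamma$ accordingly, we may assume that $z$ is fixed by $T$. The big cell at $z$ allows us to write the points of $U$ near $z$ as $gz$, where $g$ is a morphism to the loop group, equal to $1$ at $z$ and equivariant for conjugation by $A_M$. We have $\Ad(g^{-1})\gamma\in L_z$. We claim that near $z$
\begin{equation}\label{moment}
\rho\,\chi(\Ad(g^{-1})\gamma)=\rho\,\chi(\gamma).
\end{equation}
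In the hyperspecial case both sides vanish, since $\chi(L_z)\subset\co$. In the Iwahori case the left side depends only on the image of $\Ad(g^{-1})\gamma$ in the reductive quotient $\Lie T$ of $L_z$. That image takes finitely many values, as its eigenvalues in a faithful representation are reductions of eigenvalues of $\gamma$. So it is locally constant on the reduced scheme $U$, and the claim follows.

Let $\km$ be the maximal ideal of $\co_{U,z}$, and work over $\co_{U,z}/\km^n$. By the Artin--Rees lemma, $I/\km I$ and $I^2/\km I^2$ are unchanged if $n$ is large. Over this ring $g$ is infinitesimally close to $1$, so it factors uniquely as $g=v\bar v m$, with $v,\bar v,m$ in the loop groups of $N,\bar N,M$. Write $v$ and $\bar v$ as products of root elements. Their coordinates define elements $u,\bar u$ of the loop algebras of $\kn,\bar\kn$. By equivariance the coefficients of $u$ and $\bar u$ have nonzero weights, so they lie in $I$. Modulo $\km I$, the pair $(u,\bar u)$ represents the embedding of $(I/\km I)^*$ in $\kg(F)/L_z$.

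Since $\chi$ is $M$-invariant, $\chi(\Ad(g^{-1})\gamma)=\chi(\Ad(\bar v^{-1}v^{-1})\gamma)$. Expand this in $u$ and $\bar u$. The nonconstant terms involving only one of them lie in $\kn$ or in $\bar\kn$, and are killed by $\chi$. Hence
$$
\chi(\Ad(g^{-1})\gamma)\equiv\chi(\gamma)+\chi([\bar u,[u,\gamma]])\pmod{I^3}.
$$
By \eqref{moment}, the element of $\Sym^2(I/\km I)$ defined by $q$ maps to zero in $I^2/\km I^2$. Thus $q$ vanishes on the fiber $\Spec\bigoplus_j I^j/\km I^j$.
\end{proof}

\subsection{The Gysin map}\label{gysinmap}

The following fact is contained in the theory of \cite{eg,ot}.

\begin{lem}\label{sqrt}
Let $V$ be the standard representation of $\gl_r$ and $Q=\{(u,\bar u)\in V\oplus V^*\mid \bar u(u)=0\}$. The class $c_r(V)\in H^{2r}_{\gl_r}(Q)$ lifts to a class with support at the origin.
\end{lem}

\begin{proof}
We may suppose $r>0$. We must show that $c_r(V)$ vanishes on the smooth variety $Q-\{0\}$. There the section $\bar u$ of $V^*$ has zero scheme $V-\{0\}$, which is smooth of codimension $r-1$, with normal bundle $u^\perp\subset V^*$. Evaluation at $u$ trivializes the excess line bundle $V^*/u^\perp$ equivariantly. The excess intersection formula \cite[\S6.3]{fulton} gives $c_r(V^*)=0$.
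\end{proof}

We fix such a lift for each $r$.

\begin{prop}\label{tau}
For each subtorus $S'\subset S$ there is a map $\tau_M:H_*^{S'}(U)\to H^{S'}_{*-2r_M}(Z)$ which kills the image of $H_*^{S'}(U-Z)$, and whose composite with $H_*^{S'}(Z)\to H_*^{S'}(U)$ is $c_P\,\cap$. These maps are compatible with inclusions of open sets $U$, with translation by $\Lambda$, and with the sequences \eqref{gysin}.
\end{prop}

\begin{proof}
By Proposition \ref{isotropic}, the class of Lemma \ref{sqrt} pulls back to a class in $H^{2r_M}_{S,Z}(C)$ whose restriction to $Z$ is $c_P$. We transport it to $U$ by Verdier's specialization \cite{verdier}, as follows.

Let $\widetilde U=\Spec\bigoplus_{n\in\bz}I^nt^{-n}$ be the deformation to the normal cone, where $I^n=\co_U$ for $n\le0$. The grading gives an action of $\gm$ which commutes with $S$. Up to nilpotents, its fixed locus is $Z$, the attractor is $Z\times\mathbf A^1$, and the repeller is $C$. By \eqref{braden} and restriction to $t=1$ we get
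$$
H^*_{S,Z}(C)\xleftarrow{\ \sim\ }H^*_{S,Z\times\mathbf A^1}(\widetilde U)\longrightarrow H^*_{S,Z}(U).
$$
The restrictions of a class to $Z\times\{0\}$ and $Z\times\{1\}$ agree. So we obtain a class in $H_{S,Z}^{2r_M}(U)$ which restricts to $c_P$ on $Z$.

Such a class is an $S$-equivariant morphism $i_*\ql\to\ql[2r_M]$, where $i:Z\to U$ is the inclusion. Let $\tau_M$ be the transpose of the map that it induces on $S'$-equivariant cohomology. The first two properties and the compatibility with \eqref{gysin} follow. Every step of the construction is compatible with open inclusions and with $\Lambda$.
\end{proof}

Passing to the limit, we get $R$-linear maps $\tau_M:H_*^{S'}(\xx)\to H^{S'}_{*-2r_M}(\xx^M)$.

\subsection{Crossing the walls}

\begin{prop}\label{finite}
For every parahoric $\bp$ and every $\xi$ off the walls, the image of $H_*^S(\xx^\xi)$ in $H_*^S(\xx)$ consists of $\Lambda$-finite vectors.
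\end{prop}

\begin{proof}
Suppose first that $\bp$ is hyperspecial or Iwahori. We show that the image does not depend on $\xi$. Since $\ve^\lambda\xx^\xi=\xx^{\xi+\iota(\lambda)}$, it is then a finite dimensional $\Lambda$-stable subspace.

It suffices to compare points $\xi^+,\xi^-$ of two adjacent alcoves. Let $\xi^0$ be a point of their common boundary which lies on only one wall $\kf$, of type $M$. Put $U=\xx^{\xi^0}$ and $Z=U\cap\xx^M$, which is open in $\xx^\kf$. A polytope $E(x)$ containing $\xi^\pm$ contains the closure of its alcove, so $\xx^{\xi^\pm}\subset U-Z$.

For $x\in U$, the point $\xi^0$ is either interior to $E(x)$, or in the relative interior of a face spanning $\kf$. Hence $\xi^+\notin E(x)$ if and only if $E(x)$ lies in the closed half space bounded by $\kf$ on the side of $\xi^-$. By (b), if $P$ and $\bar P$ are suitably labelled,
$$
U-\xx^{\xi^+}=f_P^{-1}(Z),\qquad U-\xx^{\xi^-}=f_{\bar P}^{-1}(Z).
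$$
Lemmas \ref{fischer} and \ref{thom} give
$$
H_*^S(U)=H_*^S(\xx^{\xi^+})\oplus K(Z)=H_*^S(\xx^{\xi^-})\oplus K(Z).
$$
By Proposition \ref{tau} and Lemma \ref{fischer}, $\tau_M$ kills $H_*^S(\xx^{\xi^\pm})$ and is injective on $K(Z)$. Therefore both subspaces $H_*^S(\xx^{\xi^\pm})$ are equal to $\ker\tau_M$, and they have the same image in $H_*^S(\xx)$.

Now let $\bp$ be arbitrary, and let $\pi:\xx'\to\xx$ be the projection from the affine Springer fiber for an Iwahori subgroup of $\bp$. Up to nilpotents, $\pi$ is a base change of the Grothendieck--Springer map of the reductive quotient of $\bp$, taken modulo conjugation. That map is proper and surjective between smooth irreducible stacks of the same dimension, so the trace makes $\ql$ a summand of its direct image. Hence $H_*^S(\pi^{-1}\xx^\xi)\to H_*^S(\xx^\xi)$ is surjective.

Let $\cl'$ be very ample on the affine flag variety, with polytopes $E'$. The bundle $\pi^*\cl^{n}\otimes\cl'$ has polytopes $nE(\pi x)+E'(x)$. Only finitely many pairs $(E(\pi x),E'(x))$ occur on $\pi^{-1}\xx^\xi$, and $\xi$ is interior to $E(\pi x)$. So for $n$ large, all these polytopes contain a neighborhood of $n\xi$. Thus $\pi^{-1}\xx^\xi$ lies in the stable locus of $\xx'$ for some parameter off the walls. We conclude by the first case, since $\pi$ commutes with $\Lambda$.
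\end{proof}

\section{The decomposition theorems}

\subsection{The decomposition of the equivariant homology}

Write $\Sigma_M=D^M\otimes e_M^\vee\Sym\ka_M$. This is a $\Lambda$-submodule of $H_*^S(\xx^M)$, since $\Lambda$ is commutative. Note that $\Sigma_G=D^G$.

\begin{thm}\label{decomposition}
The natural map $\bigoplus_{M\in\lev}\Sigma_M\to H_*^S(\xx)$ is an isomorphism. For every $\xi$ off the walls, $H_*^S(\xx^\xi)$ maps isomorphically onto $D^G$.
\end{thm}

\begin{proof}
We use induction on the semisimple rank. Moving $\xi$ within its alcove, we may assume that it is general. Let $M\neq G$. The union of the $Z_\kf$ with $\kf$ of type $M$ meets each piece of $\xx^M$ in a stable locus. By the induction hypothesis,
\begin{equation}\label{leviterm}
\bigoplus_{\kf\text{ of type }M}H_*^{S^M}(Z_\kf)\xrightarrow{\ \sim\ }D^M,
\qquad\text{hence}\qquad
\bigoplus_{\kf\text{ of type }M}K(Z_\kf)\xrightarrow{\ \sim\ }\Sigma_M.
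\end{equation}
The only flat of type $G$ is $\ka$, and $Z_\ka=\xx^\xi$. So Proposition \ref{perfect} reads
$$
H_*^S(\xx)=H_*^S(\xx^\xi)\oplus\bigoplus_{M\ne G}\Sigma_M .
$$
The embedding of the second summand is $\Lambda$-linear. For $M\ne G$, the lattice permutes the sets $\xx^\kf$ of type $M$ with infinite orbits, by (c). A homology class of $\xx^M$ has nonzero components on only finitely many of them. So the second summand contains no nonzero $\Lambda$-finite vector. The first consists of $\Lambda$-finite vectors by Proposition \ref{finite}. It is therefore equal to $D^G$.
\end{proof}

The group $\Lambda^M$ preserves each piece of $\xx^M$. The free abelian group $\Lambda/\Lambda^M$ permutes the pieces freely, by (c), and with finitely many orbits, by Lemma \ref{cocompact}. Hence, in each degree, $\Sigma_M$ is induced from a finite dimensional representation of $\Lambda^M$. It is free of finite rank over the group algebra of a complement of $\Lambda^M$, so it is zero or Cohen--Macaulay of dimension $\dim A_M$.

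\begin{rem}
The decomposition is induced by inclusions of subvarieties, and \eqref{leviterm} shows that its terms are images of the homology of subvarieties. So it respects mixed Hodge structures and weights. It is also equivariant for all elements of $T_\gamma(F)$ which preserve $\fl$.
\end{rem}

\subsection{Consequences for the ordinary homology}

By Theorem \ref{decomposition} and \eqref{gysin}, each $H_i(\xx)$ is finitely generated over $R$. Put $R^M=\ql[\Lambda^M]$. For a prime ideal $\kp$ of $R$, consider the $M\in\lev$ such that $\kp\cap R^M$ has finite codimension in $R^M$. There is a largest one, because the subspaces $\ka^M$ are closed under sums. We denote it by $M(\kp)$. We have $\dim R/\kp\le\dim A_{M(\kp)}$.

\begin{lem}\label{local}
If $M=M(\kp)$, then $\tau_M:H_i(\xx)_\kp\to H_{i-2r_M}(\xx^M)_\kp$ is bijective.
\end{lem}

\begin{proof}
By \eqref{gysin} and the five lemma, it is enough to prove this for $S$-equivariant homology. If $M'\not\subset M$, then $(\Sigma_{M'})_\kp=0$, since each element of $\Sigma_{M'}$ is killed by an ideal of finite codimension of $R^{M'}$. It remains to see that $\tau_M$ maps $\bigoplus_{M'\subset M}\Sigma_{M'}$ isomorphically onto $H_*^S(\xx^M)$.

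Choose $\xi$ general, and such that its projections to the flats of type $M$ are general for the pieces of $\xx^M$. Orthogonal projections compose, so the sets $Z_\kf$ of these pieces are those of $\xx$ with $\kf$ of type $M'\subset M$. For such an $\kf$, let $c'$ be the Chern class that occurs in Proposition \ref{perfect} for $M$. On $K(Z_\kf)$ the map $\tau_M$ is $c_P\,\cap$, followed by the direct image to $\xx^M$. The class $c'c_P$ satisfies the hypothesis of Lemma \ref{fischer} for $M'$: the first factor accounts for the weights of $A_{M'}$ in $\Lie M$, and the second for the other weights. Therefore $c_P\,\cap$ is injective on $K(Z_\kf)$, with image adapted to $c'$. Proposition \ref{perfect} for the pieces of $\xx^M$, together with \eqref{leviterm}, finishes the proof.
\end{proof}

\begin{thm}\label{ordinary}
Let $\bp$ be hyperspecial or Iwahori. The maps $\tau_M$ with $\dim A_M=j$ induce an injection of $F_jH_i(\xx)/F_{j-1}H_i(\xx)$ into $\bigoplus_{\dim A_M=j}H_{i-2r_M}(\xx^M)^\fin$, whose cokernel has support of dimension $<j$. There is an isomorphism of vector spaces \eqref{vs}.
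\end{thm}

\begin{proof}
We have $H_*(\xx^M)=R\otimes_{R^M}N^M$, where $N^M$ is the homology of a finite union of pieces, and $R$ is a Laurent polynomial ring in $\dim A_M$ variables over $R^M$. So the associated primes of $H_*(\xx^M)$ are the extensions of those of $N^M$. For $j=\dim A_M$ we get
$$
F_{j-1}H_*(\xx^M)=0,\qquad F_jH_*(\xx^M)=H_*(\xx^M)^\fin .
$$
Thus the map in the statement is well defined.

We claim that every associated prime $\kp$ of $H_i(\xx)$ has $\dim R/\kp=\dim A_{M(\kp)}$. This is clear if $M(\kp)=G$. Otherwise Lemma \ref{local} shows that $\kp$ is extended from an associated prime of $N^{M(\kp)}$, and the claim follows by induction on the semisimple rank.

Now localize our map at a prime $\kp$ with $\dim R/\kp=j$. If $\dim A_{M(\kp)}=j$, only the term $M=M(\kp)$ survives in the target. The two sides become the $\kp$-power torsion submodules of $H_i(\xx)_\kp$ and $H_{i-2r_M}(\xx^M)_\kp$, and the map is bijective by Lemma \ref{local}. If $\dim A_{M(\kp)}>j$, both sides vanish, the source because of the claim. So the kernel and cokernel have support of dimension $<j$. The source has no nonzero submodule of this kind, so the map is injective.

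For $j=0$ the map is bijective. For $j>0$ its source and target are both zero or both of countably infinite dimension. This gives \eqref{vs}.
\end{proof}

\begin{prop}\label{nonsplit}
Let $k=\bc$, $G=\gl_3$, $\bp=G(\co)$ and $\gamma=\ve\,\mathrm{diag}(a_1,a_2,a_3)$ with distinct $a_i\in\bc$. Then $H_4(\xx)$ is not a direct sum of modules induced from finite dimensional representations of the groups $\Lambda^M$.
\end{prop}

\begin{proof}
Let $\alpha_1,\alpha_2$ and $\alpha_3=\alpha_1+\alpha_2$ be the positive roots, and put $x_i=1-\ve^{\alpha_i^\vee}\in R$. Choose generators $l_i$ of the lines $\ker\alpha_i\subset\ka_T$ with $l_1+l_2+l_3=0$. The homology of $\xx$ is pure by \cite{gkm2}. By \cite[\S9]{gkm},
$$
H_{2n}^S(\xx)=\big(R\otimes\Sym^n\ka_T\big)\Big/\sum_i Rx_i\,l_i^n,
$$
and $H_*(\xx)$ is the common kernel of the derivations $y\in\ka_T^*$. The $l_i^2$ form a basis of $\Sym^2\ka_T$, so $H_4^S(\xx)=\bigoplus_i(R/x_i)\,l_i^2$. An element $\sum f_il_i^2$ lies in $H_4(\xx)$ if and only if $f_1l_1=f_2l_2=f_3l_3$ in
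$$
H_2^S(\xx)=\big((R/x_1)\,l_1\oplus(R/x_2)\,l_2\big)\big/R\,(x_2l_1+x_1l_2).
$$
In this module $x_2l_1=-x_1l_2=x_1l_3$. This element is nonzero, since no element of $R$ is both $1$ modulo $x_1$ and $0$ modulo $x_2$. Hence
$$
h=x_2l_1^2-x_1l_2^2+x_1l_3^2
$$
lies in $H_4(\xx)$, while its component $x_2l_1^2$ does not.

Suppose that $H_4(\xx)$ had a decomposition as in the statement. There is no term with $M=T$, since $H_4(\xx)$ is a torsion module. Every other term consists of vectors that are finite under some $\ve^{\alpha_i^\vee}$, and such vectors lie in $(R/x_i)\,l_i^2$. The three components of $h$ would then lie in $H_4(\xx)$, a contradiction.
\end{proof}

The right side of \eqref{vs} is a direct sum of such induced modules. This completes the proof of Theorem \ref{main2}.

\subsection{Consequences for the weights}\label{weights}

\begin{proof}[Proof of Corollary \ref{main3}]
For a subtorus $S'\subset S$, put $H^{S'}\langle n\rangle=\bigoplus_i\mathrm{Gr}^W_{n-i}H_i^{S'}(\xx)$. The sequence \eqref{gysin} gives exact sequences
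$$
H^{S'}\langle n+1\rangle\to H^{S''}\langle n\rangle\to H^{S'}\langle n\rangle\xrightarrow{\,y\,\cap\,}H^{S'}\langle n\rangle .
$$
They show at once that $\dfc H_*^{S''}\le\dfc H_*^{S'}$. Conversely, $y\,\cap$ lowers the degree, so it has a nonzero kernel whenever $H^{S'}\langle n\rangle\ne0$. Then $H^{S''}\langle n\rangle\neq0$, and the two defects are equal. By induction, $\dfc H_*(\xx)=\dfc H_*^S(\xx)$. As $H_*(BA_M)$ is pure, the corollary follows from Theorem \ref{decomposition} and \eqref{leviterm}.
\end{proof}

\subsection{The case of $\gl_d$}\label{gld}

Here $\lev$ is the set of partitions of the set of branches of $\co[\gamma]$. The integer $r_M$ is the sum of the intersection numbers of the pairs of branches in different blocks, and each piece of $\xx^M$ is the product of the affine Springer fibers of the blocks. So Corollary \ref{main4} computes every term of Theorem \ref{main1}.

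\begin{proof}[Proof of Corollary \ref{main4}]
We use a reducible variant of Laumon's spectral curve \cite{laumon}. Let $r$ be the number of branches. Identify the normalization of $\co[\gamma]$ with the product of the completed local rings at $0$ of $r$ projective lines, and glue the lines along the subring $\co[\gamma]$. We get a connected projective curve $\Gamma$ with $r$ rational components. It has one singular point, with completed local ring $\co[\gamma]$, whose complement is a disjoint union of $r$ affine lines.

Gluing a $\gamma$-stable lattice $x\in\xx$ to the structure sheaf of this complement gives a torsion free sheaf $\mathcal I(x)$ of rank one on $\Gamma$, with a fixed Euler characteristic. All such sheaves arise in this way. Two lattices give isomorphic sheaves exactly when they lie in one orbit of $\gm^r$, that is, of $S$.

For a set $J$ of branches, let $\mathcal I_J$ be the largest torsion free quotient of the restriction of $\mathcal I$ to the corresponding subcurve. It is given by the projection of the lattice to the corresponding factors of $F[\gamma]$. Take for $\cl$ a power of the determinant bundle. Up to a translation and a nonzero scalar, its weight at an $S$-fixed point is the vector of Euler characteristics of the $r$ summands of $\mathcal I$. In these coordinates, (b) shows that $E(x)$ is the set of $\xi\in\br^r$ with
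$$
\sum_i\xi_i=\chi(\Gamma,\mathcal I(x)),\qquad \sum_{i\in J}\xi_i\le\chi(\Gamma,\mathcal I(x)_J)\quad\text{for all }J.
$$
These are the inequalities which define semistability for the polarization $\xi$ \cite{mrv}. For $\xi$ rational and off the walls, we thus obtain a bijective morphism from $\xx^\xi/S$ to the fine compactified Jacobian $\overline J_\Gamma(\xi)$. Both are projective, so it is a homeomorphism.

Let $\pi$ be a versal deformation of $\Gamma$, and $f$ the corresponding family of fine compactified Jacobians. The support theorem of Migliorini, Shende and Viviani \cite[\S5]{msv} states that
$$
Rf_*\ql\cong\bigoplus_{i'}j_{!*}\Big({\textstyle\bigwedge^{i'}}R^1\pi^{\rm sm}_*\ql\Big)[-i'],
$$
where $j$ now includes the locus over which $\pi$ is smooth. The base of $\pi$ maps smoothly to $\mathcal B$. A smooth fiber near $\Gamma$ is the Milnor fiber with its $r$ boundary circles filled by discs. So $R^1\pi_*^{\rm sm}\ql$ is the pull-back of $\ce/\ce^\perp$. Intermediate extension commutes with smooth pull-back. Taking stalks and applying Theorem \ref{decomposition}, we get the corollary.
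\end{proof}

\end{document}
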